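\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Local walkers beat the static threshold of two-dimensional
negative-weight percolation: the ``patient'' ant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider walkers that search for a spanning path of negative total weight on
an $L\times L$ square lattice in which a fraction $\rho$ of the edge weights is
negative. In the simulations of Mitran, Melchert and Hartmann, every local
dynamics needed a value of $\rho$ well above the static threshold of
negative-weight percolation (NWP). They asked whether a local dynamics can reach
that threshold and reproduce the static exponents. Here, we prove that the
static threshold can be strictly undercut. Negative self-avoiding spanning paths
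appear at a sharp threshold $\rho_*$, which lies strictly below the static one.
For every $\rho>\rho_*$, a walker with finite memory that sees only the adjacent
edges finds such a path in $O(L)$ steps. If it optimizes within blocks of size
$R$, its threshold exceeds $\rho_*$ by $O((\ln^2\!R/R)^{1/5})$. A heat-bath
walker comes arbitrarily close to $\rho_*$ as well. In contrast, the measured
static exponent $\nu\approx1.5$ cannot be obtained at linear cost: the block
walker has $\nu=2$ exactly, and every dynamics that inspects $O(L)$ edges has
$\nu\geq2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

An agent that moves through a disordered environment usually knows only its
immediate surroundings. How much it loses by this, compared with a global
optimizer, is a recurring question in the study of disordered systems. The
question is particularly clear if some edges cost a resource while others yield
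one, once: can the agent cross the system at a profit?

The static side of this question has been studied as \emph{negative-weight
percolation} (NWP) \cite{MH}. There, one minimizes the total weight of a
spanning path together with a set of loops. For $\pm1$ weights on the square
lattice, the weight of the path is found to turn negative when the fraction
$\rho$ of negative edges exceeds $0.0869(2)$, with a finite-size exponent
$\nu=1.47(6)$.

The dynamic side was studied by Mitran, Melchert and Hartmann \cite{MMH}. Their
best biased greedy random walk (BGRW) has the threshold $0.174(6)$, and their
ant colony optimization (ACO) heuristic has $0.14(1)$, both with $\nu\approx2$.
They took the static value as a lower bound for the dynamic thresholds. They
left open whether simple local dynamics can attain it, and whether they can
attain the static exponents.

Here, we address both points rigorously, for both disorder distributions of
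Ref.~\cite{MMH}. We show that local walkers come arbitrarily close to the point
$\rho_*$ at which negative self-avoiding spanning paths first exist, so that no
algorithm returning such a path, local or global, can do better
(Theorem~\ref{thm:opt}). We then show that $\rho_*$ is strictly smaller than the
static threshold (Theorem~\ref{thm:strict}). Hence, there is an interval of
$\rho$ in which a local walker crosses at a profit while the exact NWP path does
not. The reason is that the NWP path has to share the negative edges with the
loops. Finally, we show that $\nu\geq2$ for all dynamics of linear cost
(Theorem~\ref{thm:nu}). No simulations are reported. All numerical estimates are
quoted from Refs.~\cite{MH,MMH}, and none enters a proof.

The article proceeds as follows. Section~\ref{sect:lit} discusses earlier work
and the origin of our tools. Section~\ref{sect:model} defines the model and the
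walkers. Section~\ref{sect:results} contains the results and their proofs, and
Sec.~\ref{sect:concl} gives a summary.

\section{Review of related literature}\label{sect:lit}

NWP has been examined in several dimensions, on random graphs \cite{MHM} and on
directed lattices \cite{directed}; see Ref.~\cite{review} for a review. It was
noted from the start that the NWP path need not be the path of least weight
\cite{MH}. This does not by itself separate the two thresholds, which requires a
difference proportional to the path length. We know of no earlier proof of such
a separation, and of no improvement on the dynamic thresholds of
Ref.~\cite{MMH}.

In probability theory, self-avoiding paths of extremal weight are called greedy
lattice paths. The optimal weight of an $n$-step path obeys a law of large
numbers \cite{GK}, also for weights of both signs \cite{CZ}. Paths with a
prescribed fraction of favorable edges are studied as $\rho$-percolation
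\cite{MZ}. For lattice animals, the transition at which the optimal weight
changes sign is analyzed in Refs.~\cite{DGK,Hammond}. These works concern global
optima. A walker needs more, namely good pieces of bounded size that can be
joined without intersections.

Optimization within bounded regions goes back to Karp's partitioning algorithm
for the traveling salesperson problem \cite{Karp}. On random trees, a search
with bounded lookahead finds nearly optimal paths in linear time \cite{KP}. To
prove a counterpart on the lattice, we combine the bridge decomposition of
Hammersley and Welsh \cite{HW} with the edge-splitting argument of van den Berg
and Kesten \cite{BK}. Our sum over coarse-grained paths follows the approach to
convergence rates in first-passage percolation \cite{Kesten93,Alexander}.

Strict inequalities between thresholds or time constants are commonly proved by
inserting rare local patterns \cite{AG,BK93}. We follow this strategy, with a
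pattern that rewards a single path but not the path of an NWP ground state. We
join cycles by exchanging pairs of edges, as in patching algorithms
\cite{patch}.

Lastly, the slope of a probability can be bounded by the square root of the
number of variables that an algorithm inspects \cite{OS,DM}. This refines the
argument of Chayes \emph{et al.} \cite{CCFS}. Our bound on $\nu$ is an
application of that known inequality.

\section{Model and algorithms}\label{sect:model}

We use the setup of Ref.~\cite{MMH}. The $L\times L$ square lattice is periodic
in the vertical direction. Two outer nodes $s$ and $t$ are joined by edges of
weight zero to all nodes of the first and last column, respectively. The weights
$\omega_e$ of the lattice edges are independent. Each equals $1$ with
probability $1-\rho$ and is otherwise a copy of a variable $u$. For
\emph{bimodal} disorder $u=-1$, and for \emph{semi-continuous} disorder $u$ is
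uniform on $(-1,0]$. We only need
\begin{equation}\label{eq:u}
-1\leq u\leq0,\quad \langle u\rangle\leq-\tfrac12,\quad
\Pr(u\leq-\tfrac12)\geq\tfrac12 .
\end{equation}

All paths are self-avoiding. A \emph{crossing} is an $(s,t)$-path $\gamma$. We
write $\omega(\gamma)$ for its weight and $|\gamma|\geq L-1$ for its number of
lattice edges. Let $P^{\rm ex}_L(\rho)$ be the probability that a crossing with
$\omega(\gamma)\leq0$ exists. It is nondecreasing in $\rho$.

An NWP \emph{configuration} consists of a crossing and any number of lattice
loops, all mutually node-disjoint. A \emph{ground state} is a configuration of
least total weight. Let $P^{\rm st}_L(\rho)$ be the probability that the
crossing of some ground state has weight $\leq0$, and put
\begin{equation}
\rho_{\rm st}=\inf\{\rho:\ P^{\rm st}_L(\rho)\not\to0\ \text{as}\ L\to\infty\}.
\end{equation}
However ties between ground states are broken, the static transition point is at
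least $\rho_{\rm st}$.

A walker \emph{succeeds} if it returns a crossing of negative weight. It has
\emph{threshold} $\rho_c$ if its success probability $P_L(\rho)$ tends to zero
for $\rho<\rho_c$ and to one for $\rho>\rho_c$.

\subsection{Computing paths via a blockwise greedy walk}

Take the position of the walker as the origin and call it the entry gate. The
\emph{block} ahead of it consists of the nodes $(x,y)$ with $1\leq x\leq R$ and
$|y|\leq R/2$, where $R\geq2$. The exit gate is $(R,0)$. A \emph{route} is a
path from the entry gate through the block to the exit gate. It has between $R$
and $2R^2$ edges.

The walker starts at a fixed node of the first column. It selects a route,
follows it, and uses the exit gate as the next entry gate. The last block is cut
off at column $L$. Different blocks are disjoint, so the routes form a crossing.
Continuing the labels A--D of Ref.~\cite{MMH}, we define:

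\emph{Walks of type E.} The walker explores all routes of the block by
depth-first search, returns to the entry gate, and follows a route of least
weight.

This walker moves between nearest neighbors and reads only adjacent edges. For
fixed $R$ it needs a memory independent of $L$ and takes $O(L)$ steps. As for
type B, the path it returns is the loop erasure of its trajectory.

\subsection{Computing paths via a heat bath}

The second walker stores no weights and compares no routes. It only maintains a
\emph{trail}, i.e., an initially empty path from the entry gate into the block.
It uses the moves of Berretti and Sokal \cite{BS} at a temperature $T$.

\emph{Walks of type F.} The walker, at the tip of the trail, picks one of the
four directions at random. If this points back along the last edge of the trail,
it proposes to erase that edge. If it points to a node of the block that is not
on the trail, it proposes to append the edge. Otherwise it stays. A proposal
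that changes the weight of the trail by $\Delta$ is accepted with probability
$\min(1,e^{-\Delta/T})$. After each step that ends at the exit gate, the trail
is frozen with probability $p$, and the walker turns to the next block.

\section{Results}\label{sect:results}

We first locate the thresholds of these walkers, then compare them with the
static threshold, and finally consider the exponent $\nu$. Table~\ref{tab:1}
gives an overview.

\begin{table}[b]
\caption{\label{tab:1}Thresholds and exponents for bimodal disorder. The first
three rows are numerical estimates \cite{MH,MMH}. The last two are proved here.}
\begin{ruledtabular}
\begin{tabular}{lll}
Method & Threshold & $\nu$\\ \hline
Best BGRW & $0.174(6)$ & $\approx2$\\
ACO & $0.14(1)$ & $2.0(3)$\\
Static NWP & $0.0869(2)$ & $1.47(6)$\\
Type E, large fixed $R$ & $\rho_R<\rho_{\rm st}$ & $2$\\
Type E, $R\to\infty$, $R=L^{o(1)}$ & $\rho_*$ (optimal) & $\geq2$, if defined\\
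\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Local walkers reach the optimal threshold}\label{sect:opt}

\begin{theorem}\label{thm:opt}
There is a number $\rho_*\in[1/36,2/3]$, depending on the disorder type, with
the following properties.

(a) For $\rho<\rho_*$, $P^{\rm ex}_L(\rho)$ decays exponentially in $L$.

(b) The type E walker has a threshold $\rho_R$. With an absolute constant $C$,
\begin{equation}\label{eq:rate}
0\leq\rho_R-\rho_*\leq\delta_R\equiv C\,(\ln^2\!R/R)^{1/5}.
\end{equation}

(c) If $R=R(L)\to\infty$, however slowly, and $R^3=o(L)$, the type E walker has
threshold $\rho_*$.

(d) For each $\varepsilon>0$ there are $R$, $T$ and $p$ such that the type F
walker takes $O(L)$ steps on average and has $P_L(\rho)\to1$ for all
$\rho\geq\rho_*+\varepsilon$.
\end{theorem}

The main task is to show that, if block routes are unprofitable on average, then
at slightly smaller $\rho$ all long paths are unprofitable, however tangled they
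may be. We begin with three lemmas.

\begin{lemma}\label{lem:reset}
Let $m(\rho)$ be the average of the least weight in a finite nonempty family of
paths, each with at least $\ell$ edges. For $\rho'<\rho$ and
$\kappa=(\rho-\rho')/(1-\rho')$,
\begin{equation}
m(\rho)\leq(1-\kappa)\,m(\rho')-\kappa\ell/2 .
\end{equation}
\end{lemma}

\begin{pf}
Draw weights at $\rho'$ and fix an optimal path $\gamma$. Replace each weight,
independently with probability $\kappa$, by a fresh copy of $u$. This gives the
disorder at $\rho$. The conditional average of the new weight of $\gamma$ is
$(1-\kappa)\omega(\gamma)+\kappa\langle u\rangle|\gamma|$.
\end{pf}

Let $W_R$ be the least weight of a route and $m_R(\rho)=\langle W_R\rangle$.
This is a polynomial with $m_R(0)=R$, and the straight route shows that
$m_R(2/3)\leq0$. By Lemma~\ref{lem:reset}, $m_R$ has exactly one zero
$\rho_R\in(0,2/3]$, and
\begin{equation}\label{eq:slope}
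m_R(\rho)\leq-(\rho-\rho_R)R/2\qquad(\rho\geq\rho_R).
\end{equation}
The weight of the type E crossing is a sum of $\lfloor(L-1)/R\rfloor$
independent copies of $W_R$, plus a term of modulus at most $2R^2$. By the law
of large numbers, the walker has threshold $\rho_R$. We define
\begin{equation}
\rho_*=\inf_{R\geq2}\rho_R .
\end{equation}

The next two lemmas are versions of the classical results of Refs.~\cite{HW} and
\cite{BK}. A \emph{bridge} is a path whose $x$-coordinates all lie weakly
between those of its two ends.

\begin{lemma}\label{lem:HW}
A path in the plane with at most $n$ edges can be cut into at most $5\sqrt n$
bridges.
\end{lemma}

\begin{pf}
Cut the path at a leftmost node and read both parts starting from there. Cut a
part at its last visit to its rightmost column. Cut the remainder at its last
visit to its own leftmost column, and continue alternately. The pieces are
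bridges, and their horizontal spans satisfy $a_2>a_3>\dots>a_j\geq1$. Thus
$j(j-1)/2\leq n$. The two parts give at most $2(1+\sqrt{2n})\leq5\sqrt n$
bridges.
\end{pf}

\begin{lemma}\label{lem:BK}
Let $\mathcal F_1,\dots,\mathcal F_k$ be finite families of paths with least
weights $V_1,\dots,V_k$, and let $\lambda>0$. The probability that there are
edge-disjoint $\gamma_i\in\mathcal F_i$ with $\sum_i\omega(\gamma_i)\leq0$ is at
most $\prod_i\langle e^{-\lambda V_i}\rangle$.
\end{lemma}

\begin{pf}
Let $M$ be the maximum of $\exp[-\lambda\sum_i\omega(\gamma_i)]$ over
edge-disjoint choices, with $M=0$ if there is none. The probability is at most
$\langle M\rangle$. An edge $e$ is used by at most one $\gamma_i$. With all
other weights fixed, $M$ therefore has the form
\[
\max(A_0,A_1e^{-\lambda\omega_e},\dots,A_ke^{-\lambda\omega_e}),\qquad
A_i\geq0 .
\]
Now give each family its own independent copy of $\omega_e$. This does not
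decrease $\langle M\rangle$, as one sees by keeping only $A_0$ and a term with
the largest $A_i$, $i\geq1$. Do this for all edges in turn, and then drop the
disjointness constraint. The average now factorizes.
\end{pf}

We also use a published concentration bound (Theorem~2 of Ref.~\cite{BLM}, in
the limit $\theta\to0$). Let $Z$ be a bounded function of independent variables,
and let $Z^{(i)}$ be its value after the $i$th variable has been redrawn. If
$\sum_i(Z-Z^{(i)})_+^2\leq v$ always holds, then
\begin{equation}\label{eq:BLM}
\langle e^{\lambda Z}\rangle\leq e^{\lambda\langle Z\rangle+v\lambda^2}
\qquad(\lambda>0).
\end{equation}

\begin{pf}[Proof of Theorem~\ref{thm:opt}]
Fix $R$, put $\delta=\delta_R$, and suppose that $\rho=\rho_R-\delta\geq0$. Let
$n=\lfloor\delta R/64\rfloor$. If $C$ is large, then
$\delta R/128\leq n\leq R$, and hence
$\delta^2\sqrt n\geq C^{5/2}\ln R/\sqrt{128}$. We choose $C$ so large that, for
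all such $R$,
\begin{equation}\label{eq:n}
\delta^2\sqrt n\geq5120\,\ln(20n^3).
\end{equation}
In steps (i)--(iii) we show that $P^{\rm ex}_L(\rho)$ decays exponentially.

(i) \emph{Average weight of bridges.} Consider the class of bridges from $(0,0)$
to $(a,b)$ with exactly $\ell$ edges, where $a\geq0$ and $1\leq\ell\leq n$.
Assume it is nonempty. Let $V$ be its least weight and $\mu=\langle V\rangle$.
The mirrored class with endpoint $(a,-b)$ has the same $\mu$.

Form a unit from a step to the right, an optimal bridge of the first class,
another step to the right, and an optimal bridge of the mirrored class. The unit
is self-avoiding and ends on its starting row. It has width $w=2a+2\leq4\ell$
and stays within $|y|\leq\ell$. Concatenating $j=\lfloor R/w\rfloor\geq R/(2w)$
units and fewer than $w$ straight steps gives a route. Therefore
\[
0=m_R(\rho_R)\leq j\,[2\mu(\rho_R)+2]+w ,
\]
so that
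\[
\mu(\rho_R)\geq-1-w^2/R\geq-1-\delta\ell/4 .
\]
Apply Lemma~\ref{lem:reset} to the pair $\rho<\rho_R$, for which
$\kappa\geq\delta$ and $1-\kappa\geq1/3$. It yields
$(1-\kappa)\mu(\rho)\geq\delta\ell/4-1$, and hence
$\mu(\rho)\geq\delta\ell/4-3$.

(ii) \emph{Fluctuations of bridges.} Redrawing one weight raises $V$ by at most
$2$. It cannot raise $V$ at all unless the edge lies on a fixed optimal bridge.
Thus Eq.~(\ref{eq:BLM}) applies to $Z=-V$ with $v=4\ell$. For
$\lambda=\delta/32$ we get
\begin{equation}\label{eq:mgf}
\langle e^{-\lambda V}\rangle\leq
e^{3\lambda-\lambda\delta\ell/4+4\lambda^2\ell}\leq2e^{-\delta^2\ell/256}.
\end{equation}

(iii) \emph{Arbitrary paths.} Let $L\geq2n+2$ and extend the lattice to an
infinite cylinder. Paths of at most $n$ edges from a given node then see the
same disorder as in the plane. Cut a path of $N\geq n$ edges from a given node
into $\lceil N/n\rceil$ pieces of at most $n$ edges. By Lemma~\ref{lem:HW}, the
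path consists of at most $K=10N/\sqrt n$ edge-disjoint bridges.

Record the length and the displacement of each bridge, in order. There are at
most $n(2n+1)^2\leq9n^3$ possibilities per bridge, and so at most $(10n^3)^K$
records. A record fixes the position and, up to reflection, the class of every
bridge. By Lemma~\ref{lem:BK} and Eqs.~(\ref{eq:mgf}) and (\ref{eq:n}), the
probability that some such path has weight $\leq0$ is at most
\begin{equation}
(20n^3)^Ke^{-\delta^2N/256}\leq e^{-\delta^2N/512}.
\end{equation}
Summing over the $L$ starting nodes and over $N\geq L-1$ gives the exponential
decay.

(iv) \emph{Parts (a) and (b).} At $\rho_R-\delta_R$ every walker fails with
probability tending to one. Hence $\rho_R-\delta_R\leq\rho_{R'}$ for all $R'$.
This is trivially true also if $\rho_R-\delta_R<0$, and (b) follows. Given
$\rho<\rho_*$, choose $R$ with $\delta_R\leq\rho_*-\rho$. Then
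$\rho\leq\rho_R-\delta_R$, and (a) follows by monotonicity.

For the lower bound on $\rho_*$, note that at least half of the edges of a path
with weight $\leq0$ have $\omega_e\neq1$. The expected number of such $N$-step
paths from a node is at most $4\cdot3^{N-1}2^N\rho^{N/2}$. This decays
exponentially for $\rho<1/36$, so $\rho_*\geq1/36$.

(v) \emph{Part (c).} Let $\rho>\rho_*$. By Eqs.~(\ref{eq:rate}) and
(\ref{eq:slope}), the average weight of the crossing is at most $-cL$ for large
$L$, with $c>0$. The weight is a sum of $O(L/R)$ independent terms of modulus at
most $2R^2$. Its variance is thus $O(LR^3)=o(L^2)$, and Chebyshev's inequality
gives $P_L\to1$. For $\rho<\rho_*$ use (a).

(vi) \emph{Part (d).} Without freezing, the type F trail is an irreducible
finite Markov chain that obeys detailed balance with respect to $e^{-\omega/T}$.
Observed only when the trail is a route, it is an irreducible chain whose
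stationary law is the Boltzmann distribution on routes. Freezing stops this
chain at an independent geometric time with mean $1/p$. The law of the frozen
route therefore tends to the Boltzmann distribution as $p\to0$. Every allowed
move has probability at least $e^{-1/T}/4$. Hence the convergence is uniform in
the weights, and for fixed $p$ the mean time per block is bounded.

The Boltzmann average of the weight exceeds $W_R$ by at most $T$ times the
logarithm of the number of routes. Choosing first $T$ and then $p$ small, the
frozen route has average weight at most $m_R(\rho)+1$, for all $\rho$. By
Eq.~(\ref{eq:slope}) this is negative for $\rho>\rho_R+2/R$. Take $R$ with
$\delta_R+2/R<\varepsilon$ and apply the law of large numbers.
\end{pf}

\subsection{The static threshold is strictly larger}\label{sect:strict}

\begin{theorem}\label{thm:strict}
There is an absolute constant $\eta>0$ such that
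\begin{equation}
\rho_{\rm st}\geq\rho_*/(1-\eta)>\rho_* .
\end{equation}
For $\rho_*\leq\rho<\rho_*/(1-\eta)$, the crossing of every ground state has
$\omega(\gamma)>\eta|\gamma|$, except with a probability exponentially small in
$L$. In particular, $\rho_R<\rho_{\rm st}$ for all sufficiently large fixed $R$,
and a suitable type F walker also succeeds below $\rho_{\rm st}$.
\end{theorem}

The proof uses boxes of side $r$ that are packed with small negative loops. A
ground state keeps these loops, so its path gains little from such a box. A
single path can instead sweep through the box and gain of order $r^2$. We must
show that such a sweep can always be inserted, and we must allow for
ground-state paths that avoid these boxes.

Let $r$ be a large constant, to be fixed below. All constants implied by $O(r)$
are absolute. For $L\geq r^2$, write $L$ as a sum of terms $r$ and $r+1$, and
partition the nodes accordingly into a grid of rectangular \emph{boxes}. For a
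box $Q$, let $E(Q)$ be the set of lattice edges that join two nodes of $Q$,
neither of which is a corner of $Q$. A path \emph{visits} $Q$ if it uses an edge
of $E(Q)$.

We add an edge $\{s,t\}$ of weight zero. Crossings then become cycles through
this edge, and configurations become unions of disjoint cycles that contain it.
In local coordinates, $Q=\{0,\dots,g\}\times\{0,\dots,h\}$. \emph{Ring $j$} is
the boundary cycle of $\{j,\dots,g-j\}\times\{j,\dots,h-j\}$. The \emph{core} is
$\{4,\dots,g-4\}\times\{4,\dots,h-4\}$. A \emph{side} of $Q$ is a side of ring
$0$ without its corners.

\begin{lemma}[rewiring]\label{lem:rewire}
Let $X$ be a union of disjoint cycles.

(a) There is a union $Y$ of disjoint cycles that agrees with $X$ outside $E(Q)$
and uses no nodes of $Q$ except on rings $0$, $1$ and $2$.

(b) If $X$ is a single cycle that visits $Q$, there is a single cycle $X'$ that
agrees with $X$ outside $E(Q)$ and contains all but $O(r)$ of the horizontal
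edges of $Q$.
\end{lemma}

\begin{pf}
(a) Delete the edges of $E(Q)$ from $X$. Call the nodes that now have degree one
\emph{terminals}. They lie on the sides of $Q$. A node on a side can still have
degree two only if it is one of the two ends of that side, since the other nodes
have just one edge outside $E(Q)$.

Add ring $1$. We describe the treatment of the bottom side. The other three are
treated in the same way after a rotation. Choose
$z\in\{\lfloor g/2\rfloor,\lfloor g/2\rfloor+1\}$ such that $(z,0)$ is either
not a terminal or has an even number of terminals to its right. One of the two
values qualifies. Then:
\begin{itemize}
\item[(1)] Delete the edge from $(z,1)$ to $(z+1,1)$, and join $(z+1,1)$ to
$(z+1,2)$.
\item[(2)] Join $(z,1)$ to $(z,2)$ if the side has an even number of terminals,
and to $(z,0)$ otherwise.
\item[(3)] The side now has an even number of nodes of degree one. Join the
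first to the second, the third to the fourth, and so on, along the side. Call
these paths \emph{outer arcs}.
\end{itemize}
No outer arc runs through a node that already has degree two. Indeed, such a
node is an end of the side, or it is $(z,0)$ and has an even number of nodes of
degree one to its right. By the choice of $z$, an outer arc can have $(z,0)$ as
its left end only if step (2) joined $(z,0)$ to $(z,1)$.

After all four sides have been treated, the remaining nodes of degree one lie on
ring $2$, near the midpoints of its sides. Their number is even, because all
other degrees are zero or two. Join them in consecutive pairs along ring $2$ by
\emph{inner arcs}. The result is $Y$.

(b) Add to $Y$ ring $3$ and the boundary cycles of all strips
$\{4,\dots,g-4\}\times\{2i,2i+1\}$ that fit into the core. We obtain a union of
disjoint cycles that contains all but $O(r)$ horizontal edges of $Q$.

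A \emph{link} is a pair of opposite edges of a unit square, both present in this
union. If the two edges lie on different cycles, exchanging them for the other
two edges of the square merges these cycles. We select the following $O(r)$
links:
\begin{itemize}
\item the leftmost edge of each outer arc that does not start at $(z,0)$, with
the parallel edge of ring $1$ (and likewise on the other sides);
\item one end edge of each inner arc, with the parallel edge of ring $3$;
\item the edge from $(4,2i)$ to $(5,2i)$ of each strip, with the edge below it,
which belongs to the preceding strip or to ring $3$.
\end{itemize}
For large $r$, no edge belongs to two selected links.

These links connect every cycle to ring $3$. This is clear for the strips and
for cycles that contain an inner arc. Ring $1$ was cut into four pieces, and by
step (1) each is attached to an inner arc at its counterclockwise start. So the
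claim holds for all cycles that meet ring $1$. Since $X\setminus E(Q)$ contains
no cycle, every remaining cycle contains an outer arc, and this arc is linked to
ring $1$.

Now go through the links, and perform the exchange whenever the two edges
currently lie on different cycles. This alters $O(r)$ edges, all in $E(Q)$, and
leaves a single cycle $X'$.
\end{pf}

We next define the pattern. A \emph{tile} is a set of nodes
$\{4i,\dots,4i+3\}\times\{2j,2j+1\}$ contained in the core. Its boundary is a
loop through all of its eight nodes. Let $\mathcal T$ be the set of edges of all
these loops. The box $Q$ is a \emph{pocket} if $\omega_e\leq-1/2$ on
$\mathcal T$ and $\omega_e=1$ on $E(Q)\setminus\mathcal T$. We write
$\omega_Q(X)$ for the weight of $X\cap E(Q)$.

\begin{lemma}\label{lem:pocket}
Let $Q$ be a pocket.

(a) The crossing of any ground state has $O(r)$ nodes in $Q$.

(b) The cycle of Lemma~\ref{lem:rewire}(b) has $\omega_Q(X')\leq-r^2/8+O(r)$.
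\end{lemma}

\begin{pf}
(a) Let $X$ be a ground state and let $Y$ be as in Lemma~\ref{lem:rewire}(a).
Then $Y\cup\mathcal T$ is a configuration that agrees with $X$ outside $E(Q)$.
Optimality gives $\omega_Q(X)\leq\omega(\mathcal T)+O(r)$. On the other hand,
\[
\omega_Q(X)\geq\omega(\mathcal T)+\tfrac12|\mathcal T\setminus X| .
\]
Hence all but $O(r)$ of the tile loops belong entirely to $X$, and the crossing
avoids these tiles. Only $O(r)$ nodes of $Q$ lie in no tile.

(b) Of the $r^2+O(r)$ horizontal edges of $Q$, a number $3r^2/4+O(r)$ belong to
$\mathcal T$. The cycle $X'$ has at most $(r+1)^2$ edges in $Q$, so only $O(r)$
of them are vertical. Thus $\omega_Q(X')\leq-3r^2/8+r^2/4+O(r)$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:strict}]
Let $1/40\leq\rho\leq3/4$, and put
\begin{equation}
\theta=\tfrac12\,80^{-2(r+1)^2},\qquad\eta=\theta/100 .
\end{equation}
Each of the at most $2(r+1)^2$ conditions that define a pocket holds with
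probability at least $1/80$. A box $Q$ is thus a pocket with probability
$q_Q\geq2\theta$. Let $\mathcal A$ be the event that some ground state has a
crossing with $\omega(\gamma)\leq\eta|\gamma|$. We will prove that
\begin{equation}\label{eq:compare}
\Pr(\mathcal A)\leq\frac{1}{2\eta}\,P^{\rm ex}_L\big((1-\eta)\rho\big).
\end{equation}

(i) \emph{Redrawing the disorder.} Construct new weights $\omega'$ from
$\omega$, independently for each box. If $Q$ is not a pocket, then with
probability $\theta$ redraw the weights on $E(Q)$ conditioned on $Q$ being a
pocket. If $Q$ is a pocket, then with probability $\theta(1-q_Q)/q_Q\leq1/2$
redraw them conditioned on $Q$ not being one. The two probability currents are
equal, so $\omega'$ has the same law as $\omega$.

Obtain $\omega''$ from $\omega'$ by setting each lattice weight to $1$,
independently with probability $\eta$. Then $\omega''$ is the disorder at
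$(1-\eta)\rho$.

(ii) \emph{The new crossing.} Fix $\omega\in\mathcal A$ and a corresponding
ground-state crossing $\gamma$, chosen by a fixed rule. All averages below are
conditional on $\omega$. Let $J$ be the number of boxes that $\gamma$ visits.
Apply Lemma~\ref{lem:rewire}(b) in turn to each visited box that is a pocket for
$\omega'$. The sets $E(Q)$ are disjoint, so each rewiring leaves the other boxes
unchanged. We obtain a crossing $\gamma'$.

The lattice edges that lie in no $E(Q)$ form connected pieces of at most $12$
nodes. These are single edges between two boxes, or four adjacent corners with
their eight neighbors. Every such edge of $\gamma$ therefore lies within
distance $12$ of a visited box, and there are $O(r)J$ of them. For large $r$ it
follows that
\begin{equation}
|\gamma|,\,|\gamma'|\leq\Lambda\equiv2Jr^2 .
\end{equation}

(iii) \emph{Gain in a visited box.} We claim that, for large $r$,
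\begin{equation}\label{eq:box}
\langle\omega'_Q(\gamma')\rangle\leq(1-\theta)\,\omega_Q(\gamma)-\theta r^2/9 .
\end{equation}
If $Q$ is not a pocket for $\omega$, nothing changes in it with probability
$1-\theta$. Otherwise Lemma~\ref{lem:pocket}(b) applies, and Eq.~(\ref{eq:box})
follows.

If $Q$ is a pocket for $\omega$, it remains one with probability at least $1/2$
and is then rewired. Otherwise $\gamma'$ has only $O(r)$ edges in $Q$, by
Lemma~\ref{lem:pocket}(a). The left side of Eq.~(\ref{eq:box}) is thus at most
$-r^2/16+O(r)$. By Lemma~\ref{lem:pocket}(a) and $\theta\leq1/4$, the right side
is at least $-r^2/36-O(r)$. This proves the claim.

(iv) \emph{Total gain.} Each of the $O(r)J$ other lattice edges of $\gamma$
keeps its weight, which satisfies $\omega_e\leq(1-\theta)\omega_e+\theta$.
Adding Eq.~(\ref{eq:box}) over the visited boxes gives
\[
\langle\omega'(\gamma')\rangle\leq(1-\theta)\,\omega(\gamma)
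-\theta J\,[r^2/9-O(r)] .
\]
We now fix $r$ so large that all of the above holds and the bracket is at least
$r^2/10$. Since $\omega(\gamma)\leq\eta\Lambda$ and
$\theta Jr^2/10=5\eta\Lambda$, the right side is at most $-4\eta\Lambda$.
Passing to $\omega''$ adds at most $2\eta\Lambda$ on average. Hence
\begin{equation}
\langle\omega''(\gamma')\rangle\leq-2\eta\Lambda .
\end{equation}
As $\omega''(\gamma')\geq-\Lambda$ always, $\gamma'$ has negative weight under
$\omega''$ with conditional probability at least $2\eta$. Averaging over
$\omega\in\mathcal A$ proves Eq.~(\ref{eq:compare}).

Finally, note that $\rho_*/(1-\eta)\leq3/4$. For
$1/40\leq\rho<\rho_*/(1-\eta)$, Eq.~(\ref{eq:compare}) and
Theorem~\ref{thm:opt}(a) show that $\Pr(\mathcal A)$, and with it
$P^{\rm st}_L$, decays exponentially. For $\rho<1/40<\rho_*$ we have
$P^{\rm st}_L\leq P^{\rm ex}_L\to0$. The statements on the walkers follow from
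Theorem~\ref{thm:opt}(b) and (d).
\end{pf}

\subsection{The critical exponent}\label{sect:nu}

As in Ref.~\cite{MMH}, $\nu$ is defined by finite-size scaling. A dynamics with
threshold $\rho_c\in(0,1)$ has exponent $\nu$ if $P_L(\rho_c+xL^{-1/\nu})$
converges to a nonconstant function of $x$.

We allow any dynamics that inspects edges one at a time and returns a walk on
inspected edges. Its choices may depend on the weights seen so far and on
independent random numbers, but not explicitly on $\rho$. This includes types
A--F and ACO. Let $I$ be the number of distinct edges that it inspects.

\begin{theorem}\label{thm:nu}
(a) For fixed $R$, the type E walker has $\nu=2$. More precisely,
\begin{equation}\label{eq:gauss}
P_L(\rho_R+xL^{-1/2})\to
\Phi\Big(\frac{|m_R'(\rho_R)|}{\sigma_R\sqrt R}\,x\Big),
\end{equation}
where $\Phi$ is the standard normal distribution function and $\sigma_R^2$ is
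the variance of $W_R$ at $\rho_R$.

(b) If a dynamics has exponent $\nu$, and $\langle I\rangle\leq L^{D+o(1)}$
uniformly near its threshold, then $\nu\geq2/D$.
\end{theorem}

\begin{pf}
(a) Equation~(\ref{eq:slope}) gives $m_R'(\rho_R)\leq-R/2$. All routes share
their first edge, whose weight is independent of the others, so $\sigma_R>0$. At
$\rho=\rho_R+xL^{-1/2}$, the weight of the crossing has mean
$m_R'(\rho_R)x\sqrt L/R+O(1)$ and variance $[1+o(1)]\sigma_R^2L/R$. It is a sum
of independent, uniformly bounded terms. The central limit theorem gives
Eq.~(\ref{eq:gauss}).

(b) We recall the argument of Refs.~\cite{OS,DM}. Let $\chi_e$ indicate
$\omega_e\neq1$, and let $G$ indicate success. Differentiating the product
measure gives
\[
\rho(1-\rho)\,P_L'(\rho)=\Big\langle G\sum_e(\chi_e-\rho)\Big\rangle .
\]
Given the course of the dynamics, the uninspected weights retain their original
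law, so they contribute zero. The sum $S$ over the inspected edges is a stopped
martingale, with $\langle S\rangle=0$ and
$\langle S^2\rangle=\rho(1-\rho)\langle I\rangle$. Replacing $G$ by $G-1/2$ and
using the Cauchy--Schwarz inequality, we find
\begin{equation}
|P_L'(\rho)|\leq\frac12\sqrt{\frac{\langle I\rangle}{\rho(1-\rho)}} .
\end{equation}
Across a window of width $O(L^{-1/\nu})$, $P_L$ thus changes by at most
$L^{D/2-1/\nu+o(1)}$. A nonconstant limit requires $D/2\geq1/\nu$.
\end{pf}

A walker that takes $O(L)$ steps and sees a bounded neighborhood has $D=1$, and
hence $\nu\geq2$. The same holds for type E with $R=L^{o(1)}$, which inspects
$O(LR)$ edges. The BGRWs of Ref.~\cite{MMH} were observed to take $O(L)$ steps,
so their measured exponent $\nu\approx2$ is the smallest one possible. A value
$\nu=3/2$ would require the inspection of at least $L^{4/3-o(1)}$ edges.

\section{Conclusions}\label{sect:concl}

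We have shown that local information suffices to find negative-weight crossings
of the square lattice throughout the phase $\rho>\rho_*$ in which they exist. A
finite-memory walker and a heat-bath walker both do so in linear time, once
their parameters are chosen suitably. The static NWP threshold is strictly
larger than $\rho_*$. It is therefore not a lower bound for local dynamics,
contrary to the expectation of Ref.~\cite{MMH}. The gap observed there is a
property of the particular heuristics. The difference in $\nu$, on the other
hand, cannot be removed by any dynamics of linear cost.

Our constants are not practical. The search within a block takes a time
exponential in $R^2$. The proved value of $\eta$ is extremely small, and the
block size that is guaranteed to undercut the static threshold is
correspondingly large. We do not claim that the power $1/5$ in
Eq.~(\ref{eq:rate}) is sharp.

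It remains open to determine $\rho_*$ numerically, and to find the smallest $R$
with $\rho_R<\rho_{\rm st}$. Each $\rho_R$ is an upper bound on $\rho_*$ that is
defined by a single finite block, so transfer-matrix calculations appear suited
to this task. It is also open whether a local dynamics that inspects about
$L^{4/3}$ edges can have $\nu=3/2$.

\begin{thebibliography}{99}

\bibitem{MH} O. Melchert and A. K. Hartmann, New J. Phys. \textbf{10}, 043039
(2008).

\bibitem{MMH} T. L. Mitran, O. Melchert, and A. K. Hartmann, Phys. Rev. E
\textbf{88}, 062101 (2013); arXiv:1308.4269.

\bibitem{MHM} O. Melchert, A. K. Hartmann, and M. M\'ezard, Phys. Rev. E
\textbf{84}, 041106 (2011).

\bibitem{directed} C. Norrenbrock, M. M. Mkrtchian, and A. K. Hartmann,
arXiv:1701.04726.

\bibitem{review} A. K. Hartmann, O. Melchert, and C. Norrenbrock, Entropy
\textbf{21}, 193 (2019).

\bibitem{GK} A. Gandolfi and H. Kesten, Ann. Appl. Probab. \textbf{4}, 76
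(1994).

\bibitem{CZ} Y. Chang and A. Zheng, arXiv:2202.07558.

\bibitem{MZ} M. V. Menshikov and S. A. Zuev, in \emph{Probabilistic Methods in
Discrete Mathematics} (VSP, Utrecht, 1993), p. 337.

\bibitem{DGK} A. Dembo, A. Gandolfi, and H. Kesten, Ann. Probab. \textbf{29},
205 (2001).

\bibitem{Hammond} A. Hammond, Ann. Probab. \textbf{34}, 593 (2006).

\bibitem{Karp} R. M. Karp, Math. Oper. Res. \textbf{2}, 209 (1977).

\bibitem{KP} R. M. Karp and J. Pearl, Artif. Intell. \textbf{21}, 99 (1983).

\bibitem{HW} J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. \textbf{13},
108 (1962).

\bibitem{BK} J. van den Berg and H. Kesten, J. Appl. Probab. \textbf{22}, 556
(1985).

\bibitem{Kesten93} H. Kesten, Ann. Appl. Probab. \textbf{3}, 296 (1993).

\bibitem{Alexander} K. S. Alexander, Ann. Appl. Probab. \textbf{3}, 81 (1993).

\bibitem{AG} M. Aizenman and G. Grimmett, J. Stat. Phys. \textbf{63}, 817
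(1991).

\bibitem{BK93} J. van den Berg and H. Kesten, Ann. Appl. Probab. \textbf{3}, 56
(1993).

\bibitem{patch} R. M. Karp, SIAM J. Comput. \textbf{8}, 561 (1979).

\bibitem{OS} R. O'Donnell and R. A. Servedio, SIAM J. Comput. \textbf{37}, 827
(2007).

\bibitem{DM} V. Dewan and S. Muirhead, Probab. Theory Relat. Fields
\textbf{185}, 41 (2023).

\bibitem{CCFS} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev.
Lett. \textbf{57}, 2999 (1986).

\bibitem{BS} A. Berretti and A. D. Sokal, J. Stat. Phys. \textbf{40}, 483
(1985).

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, Ann. Probab. \textbf{31},
1583 (2003).

\end{thebibliography}

\end{document}
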